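\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\sign}{sign}

\title{Circle actions on complete intersections of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a smooth semifree $S^1$-action on the intersection of two quadrics in $\C P^8$. This disproves the conjecture, suggested by Dessai and Wiemeler, that in complex dimension $\geq 3$ the only complete intersections with $S^1$-symmetry are the projective spaces and the quadrics. We show that for semifree actions there is no other exception in any of these dimensions. For arbitrary actions we prove that in each odd complex dimension $\geq 3$ only finitely many hypersurfaces have $S^1$-symmetry.
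\end{abstract}

\maketitle

\section{Introduction}
The smooth symmetries of a projective manifold are much harder to determine than its holomorphic symmetries, even if its cohomology is very simple. Complete intersections are a good example. We write $X_n(d_1,\dots,d_r)\subset \C P^{n+r}$ for a transversal intersection of non-singular hypersurfaces of degrees $d_1,\dots,d_r$. It has complex dimension $n$, and its diffeomorphism type is determined by $n$ and the degrees. For $n\geq 2$ its automorphism group is finite unless it is the projective space $X_n(1)$ or the quadric $X_n(2)$ \cite[Theorem 3.1]{Be}.

Dessai and Wiemeler \cite[Theorem 1.3]{DW} proved that for $n=3$ these two homogeneous manifolds are also the only complete intersections with a smooth non-trivial $S^1$-action. They suggested that the following question has a positive answer.

\begin{question}\label{question}
Is every complete intersection of complex dimension $n\geq 3$ with a smooth non-trivial $S^1$-action diffeomorphic to $X_n(1)$ or $X_n(2)$?
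\end{question}

We show that the answer is negative.

\begin{theorem}\label{example theorem}
The complete intersection $X_6(2,2)$ admits a smooth semifree $S^1$-action with fixed point set $X_4(2,2)\sqcup S^6\sqcup S^6$.
\end{theorem}

Here an action is \emph{semifree} if it is free outside the fixed point set. The Euler characteristic of $X_6(2,2)$ is $16$, so it is diffeomorphic to neither $X_6(1)$ nor $X_6(2)$. The construction uses the cross product on $\R^7$. Our second result shows that among semifree actions the example is the only one of its kind.

\begin{theorem}\label{semifree theorem}
A complete intersection of complex dimension $n\geq 3$ admits a smooth non-trivial semifree $S^1$-action if and only if it is diffeomorphic to $X_n(1)$, to $X_n(2)$ or to $X_6(2,2)$.
\end{theorem}

Let us recall what is known about more general actions for $n\geq 4$. In each even complex dimension only finitely many \emph{spin} complete intersections have $S^1$-symmetry, by the $\hat A$-vanishing theorem \cite{AH} and a computation of Brooks \cite{Bro}. In odd complex dimensions finiteness has been proved for larger groups, namely for certain $S^3$-actions \cite[Theorem 5.1]{De} and for effective $T^2$-actions \cite[Theorem 1.4]{DW}. Kiwi showed in his thesis that for $n=5$ only the homogeneous complete intersections admit an effective $T^2$-action (see \cite[Section 1]{DW}). Hamiltonian actions were studied by Lindsay \cite{Li1,Li2}. Recently Han, Li, Liu and Shen \cite{HLLS} found semifree actions on complete intersection threefolds in products of two projective spaces. These have $b_2=2$ and are not covered by Question \ref{question}.

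Our third result is an obstruction to circle actions in all odd complex dimensions. It needs no assumption on the action.

\begin{theorem}\label{odd theorem}
For each odd $n\geq 3$ there is a constant $C(n)$ with the following property. If $X_n(d_1,\dots,d_r)$, $d_j\geq 2$, admits a smooth non-trivial $S^1$-action, then
$$d_1^2+\dots+d_r^2\leq C(n)\cdot d_1\cdots d_r.$$
In particular, only finitely many hypersurfaces $X_n(d)$ admit such an action.
\end{theorem}

Theorem \ref{odd theorem} follows from a bound for the first Pontrjagin class of a larger class of manifolds (see Theorem \ref{technical theorem}). We do not obtain the full classification for actions which are not semifree. Note also that the inequality holds for infinitely many multi-degrees with $r\geq 2$. So we leave open whether the $T^2$-finiteness theorem of \cite{DW} holds for circle actions in all codimensions.

The next section collects the invariants of complete intersections which we need. The action on $X_6(2,2)$ is constructed in Section \ref{example section}. In Section \ref{localization section} we express the localization formula in terms of a rational function. Theorem \ref{semifree theorem} is proved in Section \ref{semifree section} by going through the possible configurations of its poles. Sections \ref{prelim section} and \ref{proof section} contain the proof of Theorem \ref{odd theorem}.

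\section{Invariants of complete intersections}\label{basic section}
Let $M=X_n(d_1,\dots,d_r)$, $n\geq 3$. From now on we assume that all $d_j\geq 2$, with $r=0$ for the projective space. Let $x\in H^2(M;\Z)$ be the hyperplane class and let $[\quad]_M$ denote evaluation on the fundamental cycle. We put
$$d=\prod_j d_j,\qquad \kappa=\sum_j(d_j^2-1),\qquad \rho=n+1-\kappa,\qquad \sigma=n+1-\sum_j(d_j^4-1).$$

\begin{prop}\label{basic prop}
\begin{enumerate}
\item The map $M\to\C P^\infty$ which classifies $x$ is $n$-connected. The homology of $M$ is torsion-free and $[x^n]_M=d$.
\item $p_1(M)=\rho x^2$ and $p_1(M)^2-2p_2(M)=\sigma x^4$.
\item If $n$ is odd, then $H^{\ev}(M;\Q)=\Q[x]/(x^{n+1})$, and $\chi(M)<n+1$ unless $M$ is $X_n(1)$ or $X_n(2)$.
\item $\sign(X_6(3))=-53$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement on the Euler characteristic is \cite[Corollary 5]{EM}. The rest of (1)--(3) follows from the Lefschetz hyperplane theorem, Poincar\'e duality and the formula $p(M)=(1+x^2)^{n+r+1}\prod_j(1+d_j^2x^2)^{-1}$. By the signature theorem $\sign(X_6(3))$ is the residue of $\tanh(3x)/\tanh^8x$ at $0$. Substituting $t=\tanh x$ we see that it is the coefficient of $t^6$ in $2(1+3t^2)^{-1}+(1-t^2)^{-1}$.
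\end{proof}

Since $d_j^4-1\geq 5(d_j^2-1)$ we have
\begin{equation}\label{sigma rho}
\sigma\leq 5\rho-4(n+1).
\end{equation}
The only values $\kappa\leq 10$ are $0,3,6,8,9$. They belong to the projective space and to the multi-degrees $(2)$, $(2,2)$, $(3)$, $(2,2,2)$, respectively.

\section{An $S^1$-action on $X_6(2,2)$}\label{example section}
In this section we prove Theorem \ref{example theorem}. We start with an algebraic action on an intersection of two quadrics with two nodes, and we extend it over the Milnor fibers of the nodes.

Let $q_0(w)=w_1^2+\dots+w_7^2$ for $w\in\C^7$. Fix a smooth non-increasing function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,\frac12]$ and $\eta=0$ on $[1,\infty)$. For $0<\epsilon<\frac12$ let
$$W=\{w\in\C^7\mid q_0(w)=\epsilon\,\eta(|w|^2)\}.$$

The next lemma rests on the deformation of circle actions used by Kronheimer and Seidel to show that the squared Dehn twist of $T^*S^2$ is smoothly trivial \cite[Lemma 6.3]{Se}. Avdek observed that it also works for $T^*S^6$ \cite[Lemma 10.2]{Av}; see also \cite[Proposition 3.1]{KR}.

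\begin{lemma}\label{extension lemma}
For either choice of sign there is a smooth semifree $S^1$-action on $W$ which preserves $|w|$, is given by $w\mapsto t^{\pm1}w$ for $|w|\geq 1$, and has fixed point set $S^6$.
\end{lemma}

\begin{proof}
Write $w=a+ib$ with $a,b\in\R^7$. Then $W$ is given by
$$\langle a,b\rangle=0,\qquad |a|^2-|b|^2=\epsilon\,\eta(|a|^2+|b|^2).$$
Since $\eta'\leq 0$, the second equation determines $|a|^2$ as a smooth positive function of $|b|^2$. Hence $W$ is a submanifold, $w\mapsto(a/|a|,b)$ is a diffeomorphism $W\to TS^6$, and $|w|$ is a function of $|b|$. Let $V$ be the manifold of orthonormal pairs $(f_1,f_2)$ in $\R^7$. We identify the complement of the zero section with $V\times(0,\infty)$ by $w\mapsto((a/|a|,b/|b|),|b|)$.

Let $\times$ be the cross product on $\R^7$, the imaginary octonions. For $(f_1,f_2)\in V$ the vectors $f_1,f_2,f_1\times f_2$ are an orthonormal basis of a subspace which is closed under $\times$. This basis identifies the subspace with $\R^3$ and its usual cross product. Thus for $R\in SO(3)$ the frame $(f_1,f_2,f_1\times f_2)\cdot R$ is again of the form $(f_1',f_2',f_1'\times f_2')$. This defines a free right action of $SO(3)$ on $V$.

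Choose a smooth path $\omega:(0,\infty)\to S^2$ with $\omega(s)=(1,0,0)$ for $s\leq\frac14$ and $\omega(s)=(0,0,\mp1)$ for $s\geq\frac12$. Let $R_{\omega}(\theta)$ be the rotation by $\theta$ about $\omega$. Then
$$e^{i\theta}\cdot(f,s)=(f\cdot R_{\omega(s)}(\theta),s)$$
is a smooth free action on $V\times(0,\infty)$ which preserves $|w|$. If $|w|\geq1$, then $|a|=|b|>\frac12$ and the action is $w\mapsto e^{\pm i\theta}w$. For $|b|\leq\frac14$ it is given on $TS^6$ by
$$(f_1,b)\mapsto(f_1,\ \cos\theta\cdot b+\sin\theta\cdot f_1\times b).$$
This formula extends smoothly over the zero section and fixes it pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example theorem}]
Let $q_1(w)=\sum\lambda_iw_i^2$ with $0<\lambda_1<\dots<\lambda_7<\frac12$. Consider the non-singular quadric
$$Q=\{[u:v:w]\in\C P^8\mid uv=q_1(w)\}$$
with the action $t\cdot[u:v:w]=[tu:t^{-1}v:w]$. This action is semifree. Its fixed point set consists of $Q\cap\{u=v=0\}$ and the points $P_+=[1:0:0]$ and $P_-=[0:1:0]$. The coordinate $w$ identifies each of the charts $\{u=1\}$ and $\{v=1\}$ of $Q$ with $\C^7$, and there the action is $w\mapsto t^{-1}w$ and $w\mapsto tw$, respectively. Let $B_\pm\ni P_\pm$ be the balls $|w|^2<2$ in these charts. They are disjoint, since $|v|<|u|$ on $B_+$ and $|u|<|v|$ on $B_-$.

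We regard $q_0$ as a section of $\mathcal O(2)$ over $Q$. It is transversal to the zero section except at $P_\pm$. This is clear in the two charts. At a zero with $u=v=0$ at least two $w_i$ are non-zero, so $dq_0$ and $dq_1$ are linearly independent.

Let $\zeta$ be the smooth section which equals $\eta(|w|^2)u^2$ on $B_+$, equals $\eta(|w|^2)v^2$ on $B_-$ and vanishes elsewhere. Put
$$s_\tau=q_0-\epsilon\big((1-\tau)(u^2+v^2)+\tau\zeta\big),\qquad 0\leq\tau\leq1.$$
For small $\epsilon>0$ all $s_\tau$ are transversal to the zero section. Indeed, on the two balls $|w|^2<\frac12$ we have $s_\tau=q_0-\epsilon-\epsilon(1-\tau)q_1^2$. The only critical point of this holomorphic function there is $w=0$, which is not a zero. On the compact complement of these two balls $s_\tau$ is $C^1$-close to $q_0$.

Hence $Y=s_1^{-1}(0)$ is diffeomorphic to $s_0^{-1}(0)=X_6(2,2)$. Outside the two balls $|w|<1$ the manifold $Y$ coincides with the invariant set $Q\cap\{q_0=0\}$, and $Y\cap B_\pm=W\cap\{|w|^2<2\}$. By Lemma \ref{extension lemma} the action extends to a smooth semifree action on $Y$. Its fixed point set consists of two copies of $S^6$ and of $\{u=v=q_0=q_1=0\}=X_4(2,2)$.
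\end{proof}

\begin{remark}
The action does not preserve any symplectic form, because $S^6$ is a fixed point component. So Theorem \ref{example theorem} does not settle the Hamiltonian problem considered in \cite{Li1,Li2}.
\end{remark}

\section{The localization formula}\label{localization section}
Let $M$ be a closed oriented $2n$-dimensional manifold with a smooth $S^1$-action. We write $H^*_{S^1}$ for Borel cohomology and $z$ for the generator of $H^2(BS^1;\Z)$. Let $\bar x\in H^2_{S^1}(M;\Z)$ be a lift of a class $x\in H^2(M;\Z)$. A lift always exists if $b_1(M)=0$.

On a fixed point component $Z$ we have $\bar x_{|Z}=x+a_Zz$, where we keep the name $x$ for its restrictions. We call the integer $a_Z$ the \emph{level} of $Z$. By changing the lift we can translate all levels by any integer. We give the normal bundle $\nu_Z$ the complex structure for which all weights $m_i$ are positive, and orient $Z$ accordingly. The equivariant roots of $\nu_Z$ are denoted by $y_i+m_iz$. After restricting a homogeneous class to $Z$ we always put $z=1$. Thus the equivariant Euler class is $e(\nu_Z)=\prod_i(y_i+m_i)$.

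By the localization formula \cite{AB,BV} the integral of an equivariant class $\xi$ over $M$ is $\sum_Z[\xi_{|Z}\,e(\nu_Z)^{-1}]_Z$. It vanishes if $\deg\xi<2n$. Applying this to the classes $\xi\bar x^j$ we obtain for $\xi$ of degree $2i$
\begin{equation}\label{localization}
\sum_Z\left[\frac{\xi_{|Z}}{(u-a_Z-x)\,e(\nu_Z)}\right]_Z=O(u^{i-n-1})\qquad(u\to\infty).
\end{equation}
For $\xi=1$ we denote the rational function on the left by $\varphi_M(u)$. Its poles are levels, and
\begin{equation}\label{leading}
\varphi_M(u)=[x^n]_M\,u^{-n-1}+O(u^{-n-2}).
\end{equation}
We shall also use that $\sign(M)=\sum_Z\sign(Z)$ with these orientations (see \cite[Appendix A.2]{DW}).

\begin{lemma}\label{polynomial lemma}
\begin{enumerate}
\item Suppose that $M$ is connected, $H^2(M;\Q)=\Q x$ and $p_1(M)=\rho x^2$ rationally. Then there is a polynomial $g(u)=\rho u^2+\alpha u+\beta$ such that for all $Z$
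$$g(a_Z+x)=p_1(Z)+\sum_i(y_i+m_i)^2.$$
If $M$ is a complete intersection with $n\geq4$, then we may take $\alpha\in2\Z$ and $\beta\in\Z$.
\item If $M$ is a complete intersection with $n=5$ or $n\geq7$, then there is a polynomial $h(u)=\sigma u^4+\dots$ of degree $\leq4$ such that for all $Z$
$$h(a_Z+x)=p_1(Z)^2-2p_2(Z)+\sum_i(y_i+m_i)^4.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the Gysin sequence the kernel of $H^*_{S^1}(M)\to H^*(M)$ consists of the multiples of $z$. Therefore the equivariant first Pontrjagin class has the form $\rho\bar x^2+\alpha\bar xz+\beta z^2$. In (2) the groups $H^{2j}(M;\Q)$, $j\leq3$, are spanned by $x^j$. So the equivariant class $p_1^2-2p_2$ is likewise a polynomial $\sigma\bar x^4+\dots$ in $\bar x$ and $z$. Now restrict to $Z$.

For a complete intersection the map from the Borel construction to $\C P^\infty\times\C P^\infty$ given by $(\bar x,z)$ is $n$-connected. For $n\geq4$ it follows that $\alpha$ and $\beta$ are integers, that the equivariant class $w_2$ is a combination of $\bar x$ and $z$, and that $\bar x^2,\bar xz,z^2$ are linearly independent modulo $2$. Since $p_1\equiv w_2^2\bmod 2$, the integer $\alpha$ is even.
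\end{proof}

\section{Proof of Theorem \ref{semifree theorem}}\label{semifree section}
The projective space and the quadric have linear semifree actions, with weights $(1,0,\dots,0)$ and $(1,-1,0,\dots,0)$. In view of Theorem \ref{example theorem} and \cite[Theorem 1.3]{DW} it remains to consider a complete intersection $M$ with $n\geq4$ and a non-trivial semifree action. We have to show that $\kappa<6$, or that $n=\kappa=6$.

Let $Z_a$ be the union of the components of level $a$ and let $\nu$ be its normal bundle. All weights are $1$, so $e(\nu)$ is the total Chern class. By Lemma \ref{polynomial lemma} every component of $Z_a$ has real codimension $2g(a)$, and in rational cohomology
\begin{equation}\label{low terms}
2c_1(\nu)=g'(a)x,\quad h(a)=g(a),\quad 4c_1(\nu)=h'(a)x,\quad 12\sum y_i^2=h''(a)x^2.
\end{equation}
Statements involving $h$ are only made for $n\neq4,6$.

Put $k_a=n+1-g(a)$, so that $\dim Z_a=2k_a-2$. Let $o_a\geq0$ be the order of the pole of $\varphi=\varphi_M$ at $a$. Then $o_a\leq k_a$, and if $o_a\geq1$, then $x^{o_a-1}\neq0$ in $H^*(Z_a;\Q)$. By (\ref{leading}),
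\begin{equation}\label{pole count}
\sum_a o_a\geq n+1.
\end{equation}
Let $\Phi_a(u)=(u-a)^{k_a}\varphi(u)$. For $i<k_a$ the $i$-th Taylor coefficient of $\Phi_a$ at $a$ is the integer $[x^{k_a-1-i}e(\nu)^{-1}]_{Z_a}$. Since $e(\nu)^{-1}=\exp(-\sum y_i+\frac12\sum y_i^2-\dots)$, we get from (\ref{low terms})
\begin{align}
\Phi_a'(a)&=-\tfrac12g'(a)\,\Phi_a(a)&&\text{if }k_a\geq2,\label{first order}\\
(\log\Phi_a)''(a)&=\tfrac1{12}h''(a)&&\text{if }k_a\geq3\text{ and }\Phi_a(a)\neq0.\label{second order}
\end{align}

\subsection{A fixed point component of dimension $>n$}
Suppose that a component $Z$ has codimension $2c<n$. We may assume that its level is $0$. Its equivariant Poincar\'e dual has degree $<n$ and is therefore a polynomial in $\bar x$ and $z$ with integer coefficients. So there is $\Pi\in\Z[u]$ of degree $\leq c$ with $\Pi(x)=e(\nu_Z)$ on $Z$ and $\Pi(a_{Z'}+x)=0$ on every other component $Z'$. In particular $\Pi(0)=1$, and $\Pi$ vanishes to order at least $\max(o_a,1)$ at every level $a\neq0$. Now
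$$c\geq\deg\Pi\geq\sum_{a\neq0}o_a\geq n+1-o_0\geq n+1-k_0=c.$$
Hence $o_0=k_0$, all $o_a$ are positive, and $\Pi=\prod_{a\neq0}(1-u/a)^{o_a}$. Its leading coefficient is an integer, so the other levels are $\pm1$. After replacing $x$ by $-x$ if necessary we have
$$\Pi=(1-u)^p(1+u)^q,\qquad\varphi=\frac{\pm d}{u^{k_0}(u-1)^p(u+1)^q},\qquad p+q=c,\quad p\geq q.$$
Thus $\nu_Z$ has $p$ roots $-x$ and $q$ roots $x$. Since $o_0\geq4$, we have $x^3\neq0$ on $Z$, and Lemma \ref{polynomial lemma} determines $g$ and $h$:
\begin{align*}
g(u)&=p(1-u)^2+q(1+u)^2+(\rho-c)u^2,\\
h(u)&=p(1-u)^4+q(1+u)^4+(\sigma-c)u^4.
\end{align*}

Let $n\neq4,6$. The equation $g(1)=h(1)$ gives $12q=\rho-\sigma$, and $p\leq k_1=\kappa+c-4q$ gives $\kappa\geq3q$. Therefore
$$12q=\sum_jd_j^2(d_j^2-1)\geq4\kappa\geq12q.$$
So $\kappa=3q$ and $k_1=p$. If $q\geq2$, then (\ref{first order}) applies at $a=1$ and yields $k_0+q/2=2q+\rho-c$. Since $k_0=n+1-c$ and $\rho=n+1-3q$, this means $q=0$, a contradiction. Hence $\kappa\leq3$.

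Let $n=4$ or $6$. If $q=0$, then $\rho-c=g(1)\geq1$, so $\kappa<6$. Otherwise $n=6$, $p=q=1$ and $g(1)=\rho+2$. We have $g(1)\geq3$, since otherwise the argument above, applied to a component of level $1$, would give $p=o_1=k_1\geq5$. Hence $\rho\geq1$ and $\kappa\leq6$, as required.

In the remaining subsections we may assume that for all levels
\begin{equation}\label{range}
n/2\leq g(a)\leq n,\qquad\text{so that}\quad k_a\leq n/2+1.
\end{equation}
By (\ref{pole count}) there are at least two levels.

\subsection{Two levels}
Suppose that the levels are $a$ and $b=a+\Delta$, $\Delta\geq1$. By (\ref{leading}) and (\ref{range}),
$$\varphi=\frac{\Psi(u)}{(u-a)^{k_a}(u-b)^{k_b}},\qquad\deg\Psi=k_a+k_b-n-1\in\{0,1\},\qquad k_a,k_b\geq n/2.$$
If $\Psi$ is constant, then (\ref{first order}) gives $g'(a)=-2k_b/\Delta$ and $g'(b)=2k_a/\Delta$. Hence $\rho=(n+1)/\Delta^2$.

If $\deg\Psi=1$, then $k_a=k_b=n/2+1$. So $g(a)=g(b)$ and $g'(b)=-g'(a)=\rho\Delta$. By (\ref{first order}), $\Psi$ vanishes at neither level, and
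$$\frac{\Psi'(b)}{\Psi(b)}=\frac{k_a}{\Delta}-\frac{\rho\Delta}2=-\frac{\Psi'(a)}{\Psi(a)}.$$
Thus the zero of $\Psi$ is $(a+b)/2$, and $\rho=(n-2)/\Delta^2$.

If $\Delta=1$, then $\kappa=0$ or $3$. Let $\Delta\geq2$. For $n\leq6$ the integrality of $\rho$ forces $n=6$ and $\rho=1$, that is $\kappa=6$. For $n\geq7$ formula (\ref{second order}) shows that $h''(a)/12$ is $k_b/\Delta^2$ or $(k_b-4)/\Delta^2$. So $h''(a)\geq0$, and likewise $h''(b)\geq0$. Since $x\neq0$ on $Z_a$ and $Z_b$, we have $h'=2g'$ at both levels by (\ref{low terms}). Hence
$$2\sigma\Delta^2=\frac{h''(a)+h''(b)}2-\frac{h'(b)-h'(a)}{\Delta}\geq-4\rho.$$
But $0<4\rho\leq n+1$, so $\sigma\leq-11\rho$ by (\ref{sigma rho}). This is a contradiction.

\subsection{At least three levels, $n\neq4,6$}
For three levels $a<b<c$ the value $g(b)$ differs from the linear interpolation of $g(a)$ and $g(c)$ by $|\rho|(b-a)(c-b)$. So (\ref{range}) implies, for every $n$,
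\begin{equation}\label{three levels}
|\rho|\leq|\rho|(b-a)(c-b)\leq n/2.
\end{equation}
If $a$ is a level and $b$ is a neighboring level, then
$$|g'(a)|=\left|\frac{g(b)-g(a)}{b-a}-\rho(b-a)\right|\leq n.$$
Moreover $\sigma<-3n/2$ by (\ref{sigma rho}).

The polynomial $h-g$ has degree four and leading coefficient $\sigma$. By (\ref{low terms}) it vanishes at all levels, so there are three or four of them. If $o_a\geq2$, then $x\neq0$ on $Z_a$, and hence $|(h-g)'(a)|=|g'(a)|\leq n$.

If there are four levels, then $|(h-g)'|\geq2|\sigma|>n$ at each of them. Thus all $o_a\leq1$, which contradicts (\ref{pole count}).

If there are three levels, then $h-g=(\sigma u+\tau)\prod_a(u-a)$ for some $\tau$. At least two levels have $o_a\geq2$, because $n/2+3<n+1$. At such a level $|\sigma a+\tau|\leq n$, and even $|\sigma a+\tau|\leq n/2$ if it is not the middle one. Subtracting, we get the contradiction $|\sigma|\leq3n/2$.

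\subsection{At least three levels, $n=4$ or $6$}
By (\ref{three levels}) we only have to exclude $X_4(2,2)$ and $X_6(3)$, for which $\rho=-1$, and $X_6(2,2,2)$, for which $\rho=-2$. Since $\alpha$ is even, we can translate the levels so that $g=\beta+\rho u^2$ or $g=\beta-2u(u-1)$. In the second case the values of $g$ at the integers are congruent modulo $4$. By (\ref{range}), $g$ would then take the same value at three points. So $g=\beta+\rho u^2$, and (\ref{range}) leaves the following possibilities:
\begin{itemize}
\item The levels are $0,\pm1$. Here $(k_0,k_1)$ is $(1,2)$ or $(2,3)$ for $X_4(2,2)$, it is $(1,3)$ or $(2,4)$ for $X_6(2,2,2)$, and it is $(1,2)$, $(2,3)$ or $(3,4)$ for $X_6(3)$.
\item $M=X_6(3)$, the levels are among $\pm1,\pm2$, and $(k_1,k_2)=(1,4)$.
\end{itemize}
We replace $\varphi$ by its odd part $\psi(u)=\frac12(\varphi(u)-\varphi(-u))$. Since $n$ and $g$ are even, $\psi$ again satisfies (\ref{leading}) and the linear conditions (\ref{first order}), and it has poles of order at most $k_a$. (If $\pm2$ is not a level, then $\varphi$ satisfies (\ref{first order}) there trivially.) The coefficients of the principal parts of $\psi$ lie in $\frac12\Z$.

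Assume first that the levels are $0,\pm1$ and $k_0\leq2$. If $k_0=2$, then $\psi$ has no pole at $0$, since it is odd and its residue vanishes by (\ref{first order}). For $X_6(3)$ the total pole order is thus at most $6$, which contradicts (\ref{leading}). In the other four cases
$$\psi=\frac d{u(u^2-1)^{k_1}}\quad(k_0=1),\qquad\psi=\frac{d\cdot u}{(u^2-1)^{k_1}}\quad(k_0=2,\ k_1\geq3).$$
The logarithmic derivative of $(u-1)^{k_1}\psi$ at $1$ is negative, whereas by (\ref{first order}) it equals $-\rho>0$.

Next let $M=X_6(3)$ and $(k_0,k_1)=(3,4)$. Then
$$\psi=\frac{3u^4+Au^2+B}{u^3(u^2-1)^4},$$
and (\ref{first order}) at $1$ gives $A=-\frac32(1+B)$. The principal part at $0$ is $Bu^{-3}+(A+4B)u^{-1}$. On the four-dimensional manifold $Z_0$ we have $c_1(\nu)=0$ rationally. Therefore $[x^2]_{Z_0}=B$ and $[\sum y_i^2]_{Z_0}=2(A+4B)=5B-3$. From $p_1(Z_0)+\sum y_i^2=-x^2$ we obtain $\sign(Z_0)=1-2B$. The other fixed point components have dimension six. Hence $1-2B=\sign(M)=-53$ and $B=27$. But then the coefficient of $(u-1)^{-4}$ in $\psi$ is $(3-B)/32=-\frac34\notin\frac12\Z$.

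Finally let $M=X_6(3)$ and $(k_1,k_2)=(1,4)$. Then
$$\psi=\frac{u(3u^2+A)}{(u^2-1)(u^2-4)^4},$$
and (\ref{first order}) at $2$ gives $12+A=\frac{72}{23}$. The residue at $1$ is $(3+A)/162=-\frac5{138}\notin\frac12\Z$. This completes the proof of Theorem \ref{semifree theorem}.\qed

\section{Preliminaries for the proof of Theorem \ref{odd theorem}}\label{prelim section}
We now allow arbitrary isotropy groups. The following theorem is a counterpart in all odd complex dimensions of \cite[Theorem 3.3]{DW}, which treats $n=3$ and determines the sign of $\rho$ there.

\begin{theorem}\label{technical theorem}
For each odd $n\geq3$ there is a constant $C_0(n)$ with the following property. Let $M$ be a smooth closed connected oriented $2n$-dimensional manifold with torsion-free homology, $b_1(M)=0$ and $\chi(M)<n+1$. Suppose that $H^{\ev}(M;\Q)=\Q[x]/(x^{n+1})$ with $x\in H^2(M;\Z)$, and write $p_1(M)=\rho x^2$, $\rho\in\Q$, and $d=|[x^n]_M|$. If $M$ admits a smooth non-trivial $S^1$-action, then $|\rho|\leq C_0(n)\cdot d$.
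\end{theorem}

\begin{proof}[Proof of Theorem \ref{odd theorem}]
We may assume that the complete intersection is neither $X_n(1)$ nor $X_n(2)$. By Proposition \ref{basic prop}, Theorem \ref{technical theorem} applies. Hence $\frac34\sum d_j^2\leq\kappa\leq n+1+C_0(n)d$.
\end{proof}

From now on $M$ is as in Theorem \ref{technical theorem} and carries a non-trivial action. Let $Z_i$ be the fixed point components, $2k_i-2$ their dimensions and $a_i$ their levels. We use the following result.

\begin{prop}[{\cite[Lemma 2.2, Proposition 4.3]{DW}}]\label{structure prop}
The action is equivariantly formal, so $M$ and $M^{S^1}$ have the same total Betti number. The $a_i$ are pairwise distinct, $H^{\ev}(Z_i;\Q)=\Q[x]/(x^{k_i})$, and $\sum_ik_i=n+1$.
\end{prop}

In particular there are at least two components, and $t_i=|[x^{k_i-1}]_{Z_i}|$ is a positive integer. Since $\chi(M^{S^1})=\chi(M)<n+1$, some component has positive dimension.

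Let $w\geq1$ and let $F$ be a component of $M^{\Z/w}$ which contains fixed points. We write $2f=\dim F$ and $I=\{i\mid Z_i\subset F\}$. The levels $a_i$, $i\in I$, are congruent modulo $w$, because the restriction of $\bar x$ to $B\Z/w\times\{pt\}$ does not depend on $pt\in F$.

The manifold $F$ is orientable. We recall the argument of \cite[Corollary 5.2]{DW}. Write $b$ for the total Betti number and let $N=M^{\Z/2^l}$. The Smith inequalities \cite[Chapter VII]{Br} give
$$b(M;\Q)=b(M^{S^1};\Q)\leq b(N;\Q)\leq b(N;\Z/2)\leq b(M;\Z/2)=b(M;\Q).$$
So the rational and the mod $2$ Betti numbers of $N$ agree, and $N$ is orientable. If $w/2^l$ is an odd integer, then the normal bundle of $F$ in $N$ is complex.

For $i\in I$ write the equivariant Euler class of $Z_i\subset F$ as $e_i(a_i+x)$, where $e_i\in\Q[u]$ has degree at most $f+1-k_i$. Then $e_i(a_i)$ is the product of those weights at $Z_i$ which are divisible by $w$.

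\begin{lemma}\label{interpolation lemma}
\begin{enumerate}
\item There is a polynomial $\Psi$ of degree at most $\sum_{I}k_i-f-1$ such that for all $i\in I$
$$e_i\Psi\equiv\pm t_i\prod_{j\in I\setminus\{i\}}(u-a_j)^{k_j}\mod(u-a_i)^{k_i}.$$
In particular $\Psi(a_i)\neq0$ and $\sum_Ik_i\geq f+1$. For $F=M$ we have $\Psi=\pm d$.
\item If $\sum_Ik_i=f+1$, then for each $\xi\in H^2_{S^1}(F;\Q)$ there is a polynomial $P$ of degree $\leq1$ with $\xi_{|Z_i}=P(a_i+x)$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\prod_I(u-a_i)^{k_i}$ and $\Psi=G\varphi_F$. The bound on the degree and the value for $F=M$ follow from (\ref{leading}). The principal part of $\varphi_F$ at $a_i$ is that of $\pm t_i\,e_i(u)^{-1}(u-a_i)^{-k_i}$. This proves (1).

In (2), $\Psi$ is a non-zero constant. By the Chinese remainder theorem there is a polynomial $P$ of degree $\leq f$ with $\xi_{|Z_i}=P(a_i+x)$ for $i\in I$. The left-hand side of (\ref{localization}) for $F$ equals $\Psi P/G$, since both functions vanish at infinity and have the same principal parts. It is $O(u^{-f})$, so $\deg P\leq1$.
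\end{proof}

The inequality in (1) is a cohomological form of the divisibility relations between weights and levels which go back to Petrie \cite{Pe}. It shows that if $F$ is not itself a fixed point component, then it contains at least two of them. Hence every weight at $Z_i$ divides some $a_i-a_j\neq0$. So all weights are at most
$$D=a_{\max}-a_{\min}.$$

\section{Proof of Theorem \ref{technical theorem}}\label{proof section}
Let $g$ be the polynomial from Lemma \ref{polynomial lemma}. As in \cite[Section 7]{DW} we compare its values at different levels. The main step here is to bound its derivative at a fixed point component of positive dimension.

\subsection{Two clusters of levels}
We may assume $|\rho|>8n$. Put $E=2nD/|\rho|<D/4$. The value $g(a_i)$ is the sum of the squares of the weights at $Z_i$, so $0\leq g(a_i)\leq nD^2$. Comparing with linear interpolation we get
$$|\rho|(a_i-a_{\min})(a_{\max}-a_i)\leq nD^2.$$
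Hence every level has distance at most $E$ from $a_{\min}$ or from $a_{\max}$. The levels thus form two \emph{clusters}. Levels in the same cluster differ by at most $E$, and levels in different clusters by more than $D/2$.

Among the components of positive dimension choose one, $Z_0$, with maximal $t_0$. We assume $a_0=0$. Let $S$ be the set of distinct weights at $Z_0$. For $m\in S$ let $\nu_m$ be the summand of weight $m$ of the normal bundle, and write $c_1(\nu_m)=s_mx$ with $s_m\in\Q$. By Lemma \ref{polynomial lemma}, $g'(0)=2\sum_Sm\,s_m$. If $b$ is a level in the other cluster, then $\rho b^2=g(b)-g(0)-g'(0)b$. This gives
\begin{equation}\label{reduction}
|\rho|\leq4n+\frac4D\Big|\sum_{m\in S}m\,s_m\Big|.
\end{equation}
We write $F_w$ for the component of $M^{\Z/w}$ which contains $Z_0$.

\subsection{Large weights}
The next lemma compares the Euler classes at the two fixed point components of an isotropy submanifold. For Hamiltonian actions related comparisons were made by Li and Tolman \cite{LT}.

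\begin{lemma}\label{large lemma}
If $m\in S$ and $m>E$, then $|s_m|\leq6n\cdot2^n$.
\end{lemma}

\begin{proof}
The manifold $F=F_m$ contains at most one component from each cluster. So its fixed point set is $Z_0\sqcup Z_j$, where $b=a_j$ satisfies $|b|>D/2$. We claim that every complex root $\theta$ of the polynomial $\Psi$ of Lemma \ref{interpolation lemma} satisfies $|\theta|\geq|b|/2$.

We have $\deg(e_0\Psi)\leq k_j$ and $\deg(e_j\Psi)\leq k_0$. If $k_j<k_0$, then the congruence at $Z_0$ is an equality $e_0\Psi=\pm t_0(u-b)^{k_j}$. Since $\Psi(b)\neq0$, $\Psi$ is constant. By symmetry the same holds if $k_0<k_j$.

Let $k_0=k_j=k$. Then $e_0\Psi=\pm t_0((u-b)^k-\lambda u^k)$ for some $\lambda$. So $|1-b/\theta|$ has the same value for all roots $\theta$ of $\Psi$. Suppose that a multiple $w$ of $m$ divides a weight at $Z_0$ or at $Z_j$. Then the corresponding component of $M^{\Z/w}$ lies in $F$ and contains both. As $Z_0$ and $Z_j$ have the same dimension, they have the same number of weights divisible by $w$. It follows that their weights in $F$ agree, so $e_0(0)=e_j(b)$. Lemma \ref{interpolation lemma} and the choice of $Z_0$ now give
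$$\prod_\theta|1-b/\theta|=\left|\frac{\Psi(b)}{\Psi(0)}\right|=\frac{t_j}{t_0}\leq1.$$
Hence $|\theta-b|\leq|\theta|$ for each root, which proves the claim.

Since $k_0\geq2$, we may take logarithmic derivatives at $0$ in the congruence at $Z_0$. As $k_j\leq n$ and $\deg\Psi\leq n$, we obtain
$$\Big|\sum_{m'\in S,\ m\mid m'}\frac{s_{m'}}{m'}\Big|=\left|\frac{e_0'(0)}{e_0(0)}\right|=\Big|-\frac{k_j}b+\sum_\theta\frac1\theta\Big|\leq\frac{6n}D.$$
The set $S$ has at most $n$ elements. Descending induction on $m$ gives $|s_m|/m\leq2^n\cdot6n/D$, and $m\leq D$.
\end{proof}

\subsection{Isotropy groups of prime power order}
For small $m$ we have no control over $F_m$. We use subgroups of prime power order instead. Fix a level $b$ in the cluster which does not contain $0$. For $w\geq1$ put
$$\delta(w)=\sum_{j\neq0,\ w\mid a_j}k_j-\#\{\text{weights at $Z_0$ divisible by $w$}\},$$
where weights are counted with multiplicity. Then $\delta(1)=0$, and $\delta(w)\geq0$ by Lemma \ref{interpolation lemma} (1). If $\delta(w)=0$, then $F_w$ contains all components whose level is divisible by $w$, and Lemma \ref{interpolation lemma} (2) applies to $F_w$.

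For each prime $p$ let $q_p$ be the largest power of $p$ with $q_p\mid b$ and $\delta(q_p)=0$. Put $L=\prod_pq_p$.

\begin{lemma}\label{modulus lemma}
$L\geq|b|/d$.
\end{lemma}

\begin{proof}
By Lemma \ref{interpolation lemma} for $F=M$, the product of the weights at $Z_0$ equals $(t_0/d)\prod_{j\neq0}|a_j|^{k_j}$. Taking $p$-adic valuations we get
$$\sum_{l\geq1}\delta(p^l)=v_p(d/t_0)\leq v_p(d).$$
So $\delta(p^l)\neq0$ for at most $v_p(d)$ exponents $l$, and $v_p(q_p)\geq v_p(b)-v_p(d)$.
\end{proof}

For $q=q_p$ and an integer $c$ with $0<c<q/2$ define a linear form on $\R^S$ by
$$\ell_{q,c}(\tau)=\sum_{m\equiv c\bmod q}\tau_m-\sum_{m\equiv-c\bmod q}\tau_m.$$

\begin{lemma}\label{small lemma}
The vector $s=(s_m)$ satisfies $|\ell_{q,c}(s)|\leq4n$.
\end{lemma}

\begin{proof}
Consider the equivariant subbundle of $TM_{|F_q}\otimes\C$ on which $e^{2\pi i/q}\in S^1$ acts by $e^{2\pi ic/q}$. Its restriction to $Z_0$ is $\bigoplus_{m\equiv c}\nu_m\oplus\bigoplus_{m\equiv-c}\overline{\nu_m}$. By Lemma \ref{interpolation lemma} (2) its equivariant first Chern class is given on the fixed point set by a polynomial $P$ of degree $\leq1$. Restriction to $Z_0$ shows that $P$ has slope $\ell_{q,c}(s)$. The component of level $b$ lies in $F_q$. Each of $P(0)$ and $P(b)$ is a signed sum of at most $n$ weights. Therefore $|\ell_{q,c}(s)|\leq2nD/|b|\leq4n$.
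\end{proof}

\subsection{End of the proof}
Let $\mathcal L$ be the set consisting of all forms $\ell_{q,c}$ and of the coordinate forms $\tau_m$ with $m>E$. Let $U\subset\R^S$ be their common kernel. The coefficients of these forms lie in $\{0,\pm1\}$, and there are only finitely many sets of such forms in at most $n$ variables. Hence there is a constant $K\geq1$, depending only on $n$, such that for the norm $\|\tau\|=\sum|\tau_m|$ the following holds:
\begin{enumerate}
\item $U$ is spanned by integer vectors of norm at most $K$.
\item If $|\ell(\tau)|\leq A$ for all $\ell\in\mathcal L$, then $\tau$ has distance at most $KA$ from $U$.
\end{enumerate}

Suppose $|\rho|>8nKd$. Let $\tau\in U$ be an integer vector with $\|\tau\|\leq K$. For $q=q_p$ we group the terms of $2\sum m\tau_m$ by the residue of $m$ modulo $q$. Terms with $2m\equiv0$ vanish modulo $q$, and the residues $\pm c$ together contribute $2c\,\ell_{q,c}(\tau)=0$. So $2\sum m\tau_m$ is divisible by every $q_p$, and hence by $L$. On the other hand $\tau_m=0$ for $m>E$. By Lemma \ref{modulus lemma},
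$$\Big|2\sum m\tau_m\Big|\leq2KE=\frac{4nKD}{|\rho|}<\frac D{2d}<L.$$
Therefore $\sum m\tau_m=0$. By (1) this holds for all $\tau\in U$.

By (2) and Lemmas \ref{large lemma} and \ref{small lemma} there is $\tau\in U$ with $\|s-\tau\|\leq6n\cdot2^nK$. Hence
$$\Big|\sum m\,s_m\Big|=\Big|\sum m(s_m-\tau_m)\Big|\leq6n\cdot2^nKD,$$
and (\ref{reduction}) gives $|\rho|\leq4n+24n\cdot2^nK$. In all cases $|\rho|\leq(4n+24n\cdot2^nK)\,d$. This proves Theorem \ref{technical theorem}.\qed

\end{document}
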